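\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{\mathrm{d}_F}
\newcommand{\dH}{\mathrm{d}_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{ANN for curves in high dimensions\\ under the Fr\'echet and Hausdorff distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give approximate-near-neighbor data structures for polygonal curves in $\RR^d$ whose space and query time are linear in $d$ and independent of the arclength.
Our first data structure is for the continuous Fr\'echet distance. It stores $n$ curves of complexity $m$ and answers queries of complexity $k$. For every fixed $\eps>0$ it has a constant approximation factor, space $n^{1+\eps}\,d\,k^{O(k)}+O(nmd)$, and query time $k^{O(1)}d\log^2 n$. Comparable guarantees were known for time series. In higher dimensions, published bounds have the form $n^{O(k)}$, or they depend on the geometric spread of the input and are exponential in $dk$.
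Our second data structure is for the Hausdorff distance between unions of $s$ segments, and in particular between polygonal curves. It has approximation factor $O(\log\log s)$, polynomial space, and query time $s^{O(1)}d\polylog n$. For finite point sets the space is near-linear in $n$. A better approximation factor would improve Indyk's bound for $\ell_\infty$, which is optimal for deterministic decision trees.
Both results use a search tree that leads a query to a small set of landmarks covering it.
\end{abstract}

\section{Introduction}

Proximity searching among curves meets two difficulties that do not arise for points in the plane. A vertex of the query may be matched anywhere along a long edge of its neighbor, so discretizing the curves makes the cost depend on their arclength. Moreover, a grid around a curve has size exponential in the dimension. Driemel and Psarros~\cite{DP20} overcame the first difficulty for curves in $\RR$. They asked whether similar guarantees are possible in higher dimensions, and they named the Hausdorff distance as a measure that presents the same challenges. We address both difficulties, for both measures, in every dimension.

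\begin{definition}[Fr\'echet distance]
For curves $\pi,\tau:[0,1]\to\RR^d$, let
$\dF(\pi,\tau)=\inf_{f,g}\max_{x}\|\pi(f(x))-\tau(g(x))\|$,
where $f,g$ are non-decreasing surjections of $[0,1]$ onto itself and $\|\cdot\|$ is the Euclidean norm.
\end{definition}

\begin{definition}[Hausdorff distance]
An \emph{$s$-figure} is a non-empty union of at most $s$ closed segments in $\RR^d$. A segment may be a single point. For figures $S,Y$, let
$\dH(S,Y)=\max\{\max_{p\in S}\dist(p,Y),\ \max_{q\in Y}\dist(q,S)\}$.
\end{definition}

\begin{definition}[$c$-ANN problem]
We are given $n$ objects and a radius $r$. A data structure for the $c$-ANN problem answers a query with ``no'' or with an input object at distance at most $cr$ from the query. For every fixed query that has an input object within distance $r$, it must return an object with probability at least $3/4$.
\end{definition}

The probability is over the preprocessing. A returned object is always valid, so $O(\log n)$ independent copies reduce the failure probability to $n^{-\Omega(1)}$. We scale the input so that $r=1$.

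\subsection{Previous work}

For time series under the continuous Fr\'echet distance, Driemel and Psarros~\cite{DP20} obtained approximation factor $5+\eps$ with space $n\cdot O(1/\eps)^k+O(nm)$ and query time $O(k)$. Bringmann, Driemel, Nusser and Psarros~\cite{BDNP22} improved the factor to $3+\eps$, gave further trade-offs, and proved conditional lower bounds. These data structures rely on signatures and related simplifications, which use the order of the real line.

For $d\ge2$, Cheng and Huang~\cite{CH23} gave data structures that are independent of the arclength. Their $(3+\eps)$-ANN structure uses space $(mnd^d/\eps^d)^{O(k+1/\eps^2)}$ and has query time $\tilde O(k(mn)^{1/2+\eps}/\eps^d)$. For $d\le3$ they achieve query time $\tilde O(k)$ with space $(mn/\eps)^{O(k)}$. The structures of Mirzanezhad~\cite{M20} and of Conradi, Driemel and Kolbe~\cite{CDK23} have space linear in $n$. Their size depends on the diameter or the spread of the input and is exponential in $dk$. Dimension reduction for curves~\cite{MRSS26} does not remove this dependence, because a dimension of order $\log n$ turns $2^{O(dk)}$ into $n^{O(k)}$.

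The same obstacle appears for the discrete Fr\'echet distance. Filtser, Filtser and Katz~\cite{FFK20} achieve factor $1+\eps$ with space $n\cdot O(1/\eps)^{dk}$. Emiris and Psarros~\cite{EP18} avoid the exponential dependence on $d$ at the price of space $(mn)^{O(m/\eps^2)}$. The structures of Indyk~\cite{I02} and of Driemel and Silvestri~\cite{DS17} have approximation factors that grow with the complexity of the curves or with the dimension.

For the Hausdorff distance, Farach-Colton and Indyk~\cite{FI99} embed sets of $s$ points in $\RR^d$ into $\ell_\infty$, with a target dimension exponential in $d$. For fixed $d$ and bounded spread this gives approximation factor $O(\log\log s)$. They also embed subsets of an arbitrary finite metric space $X$ with constant distortion, and the target dimension then has a factor $|X|^{\gamma}$ for a constant $\gamma>0$. Applied to the input points in high dimensions, this leads to factor $O(\log\log n)$ with query time polynomial in $n$. Both embeddings concern finite sets, so using them for curves requires sampling along the edges.

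\subsection{Known techniques}

Storing precomputed answers for a finite family of representative queries is the method of~\cite{FFK20,DP20}. Describing a set by its distances to reference points comes from~\cite{FI99}. Alternating between dense and sparse parts of the input underlies Indyk's tree for $\ell_\infty$~\cite{I01} and data-dependent hashing~\cite{AR15}. The closest precursor of our landmark tree is the work of Jayaram, Waingarten and Zhang~\cite{JWZ24} on the Earth Mover's Distance. They use the points of a few sampled inputs as reference points and hash the points that are far from them. Storing a point in many cells after a Gaussian projection is a standard way to make queries fast~\cite{HIM12,K15}. Pruning a random tree by a score accumulated along its paths appears in the work of Ahle and Knudsen~\cite{AK20}.

We add three ingredients. A system of weights controls the failure probability of a whole root-to-leaf path at once, so that a query follows a single path and the approximation factor does not grow with $n$. A routing step based on planar cuttings handles segments of unbounded length in any dimension. Finally, a slab decomposition along one random direction takes over the role of signatures.

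\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\langle x_1,\dots,x_k\rangle$ for the polygonal curve with the given vertices. Its \emph{complexity} is $k$. The \emph{chord} of a curve is the segment from its first to its last point. We assume $n,k\ge2$ and $s\ge4$. The computational model is described in Appendix~\ref{app:model}. We use the following standard facts.

\begin{enumerate}
\item[(F1)] If every vertex of a curve is moved by at most $\delta$, the curve moves by at most $\delta$ in Fr\'echet distance. Matchings of consecutive subcurves can be concatenated.
\item[(F2)] A curve within Fr\'echet distance $\delta$ of some segment is within distance $2\delta$ of its chord. This follows from (F1) and the triangle inequality.
\item[(F3)] For curves of complexity $m$ and $k$, one can decide in $O(mkd)$ time whether $\dF\le\delta$. If so, there is a piecewise linear matching of width $\delta$ with at most $m+k$ breakpoints, each piece of which stays on one edge of either curve~\cite{AG95}.
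\item[(F4)] A chi-squared variable $\chi$ with $b$ degrees of freedom satisfies $\EE[e^{\theta\chi}]=(1-2\theta)^{-b/2}$ for $\theta<1/2$.
\item[(F5)] A non-negative supermartingale with initial value $x$ ever exceeds $1$ with probability at most $x$.
\end{enumerate}

Finitely many \emph{cuts} divide the line into open intervals, which we call \emph{gaps}. A \emph{piece} is a cut or a gap.

\begin{lemma}\label{lem:quant}
Given finitely many weighted points on the line, of total weight at most $W$, and $\theta>0$, one can choose at most $W/\theta$ cuts such that every gap contains weight at most $\theta$.
\end{lemma}
\begin{proof}
Sweep from left to right. Cut at a point whenever the weight seen since the previous cut, including that point, exceeds $\theta$.
\end{proof}

\begin{theorem}[Indyk~\cite{I01}]\label{thm:indyk}
For $\rho\in(0,1]$ there is a deterministic $O(\rho^{-1}\log\log(4D))$-ANN data structure for $n$ points in $\ell_\infty^D$ with space $Dn^{1+\rho}\polylog n$, query time $D\polylog n$ and polynomial preprocessing time.
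\end{theorem}

\begin{theorem}[Weighted cuttings~\cite{Mat91}]\label{thm:cut}
Given weighted lines in the plane and a constant $a\ge1$, one can subdivide the plane in polynomial time into $O(a^2)$ possibly unbounded triangles such that the lines meeting the interior of any one triangle carry at most a $1/a$ fraction of the total weight.
\end{theorem}

\subsection{Our contributions}

Our first result answers the question of~\cite{DP20} about higher dimensions. It is proved in Section~\ref{sec:frechet}.

\begin{restatable}{theorem}{thmF}\label{thm:F}
Let $\eps\in(0,1]$. There is a $2^{O(1/\eps)}$-ANN data structure under the continuous Fr\'echet distance for $n$ curves of complexity $m$ in $\RR^d$ and queries of complexity $k$. It uses space $n^{1+\eps}\,d\,k^{O(k/\eps^2)}+O(nmd)$ and preprocessing time $n^{1+\eps}\,d\,k^{O(k/\eps^2)}+O(nm^3d)$, and it answers a query in time $k^{O(1/\eps^2)}\,d\log^2n$. The same bounds hold for the discrete Fr\'echet distance.
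\end{restatable}

The hidden constants are absolute. In particular, the approximation factor does not depend on $n$, $m$, $k$ or $d$. Compared with the bounds for time series, we lose a factor $n^\eps$, a factor $\log k$ in the exponent, and a larger constant in the approximation. The query time is polynomial in $k$ and $\log n$ rather than linear in $k$.

For the Hausdorff distance we need no exponential dependence on any parameter. The next two theorems are proved in Section~\ref{sec:haus}.

\begin{restatable}{theorem}{thmH}\label{thm:H}
There is an $O(\log\log s)$-ANN data structure under the Hausdorff distance for $n$ $s$-figures in $\RR^d$. It uses space and preprocessing time $(ns)^{O(1)}d$ and answers a query with an $s$-figure in time $s^{O(1)}d\polylog n$.
\end{restatable}

\begin{restatable}{theorem}{thmP}\label{thm:P}
Let $\eps\in(0,1]$ be fixed. If the input figures and the query are sets of at most $s$ points in $\RR^d$, then approximation factor $O(\log\log s)$ can be achieved with space $n^{1+\eps}s^{O(1/\eps)}d$, query time $s^{O(1/\eps)}d\polylog n$ and polynomial preprocessing time.
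\end{restatable}

Thus the approximation factor known for point sets on a line extends to every dimension and to segments of any length. To our knowledge, Theorem~\ref{thm:H} is new even for curves in the plane. Section~\ref{sec:limits} discusses how far these bounds could be improved.

\section{Landmark trees}\label{sec:land}

Call a point of the query \emph{popular} if many inputs pass near it. A small sample of the inputs is likely to pass near all popular points. A point that the sample misses is therefore likely to be unpopular, and it can be used to discard most of the input. We repeat this step until the sample covers the entire query.

\begin{restatable}{theorem}{thmL}\label{thm:L}
Let $S_1,\dots,S_n$ be $s$-figures in $\RR^d$. There are a number $R$ and a random tree in which each node $v$ has an index set $I_v\subseteq[n]$ and a set of \emph{landmarks} $Z_v$, which is a union of input figures. Given an $s$-figure $Y$, the query algorithm fails or returns a node, and the following holds.
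\begin{enumerate}
\item[(i)] If it returns $v$, then every point of $Y$ is within distance $R$ of $Z_v$.
\item[(ii)] Fix $Y$ and $i$ such that every point of $Y$ is within distance $1$ of $S_i$. With probability at least $4/5$ it returns a node $v$ with $i\in I_v$.
\end{enumerate}
The following two sets of bounds can be achieved.
\begin{enumerate}
\item[(a)] For sets of at most $s$ points and $\eps\in(0,1]$: $R=100^{1+1/\eps}$, $|Z_v|=s^{O(1/\eps)}$ and $\sum_v|I_v|=O(n^{1+\eps})$. The space and preprocessing time are $n^{1+\eps}s^{O(1/\eps)}d\log n$, and the query time is $s^{O(1/\eps)}d\log^2n$.
\item[(b)] For general figures: $R$ is an absolute integer constant and $Z_v$ has $s^{O(1)}$ segments. The space and preprocessing time are $(ns)^{O(1)}d$, and the query time is $s^{O(1)}d\log n$.
\end{enumerate}
\end{restatable}

\subsection{The tree}

\begin{definition}[Router]
Let the figures $S_i$, $i\in I$, have positive weights $w_i$ with sum $W$. For $q\in\RR^d$, let $\beta(q)$ be the fraction of the weight on figures with $\dist(q,S_i)\le R$. An \emph{$(R,\Gamma,A)$-router}, where $\Gamma\ge2$ and $A\ge1$, is a random partition of $\RR^d$ into cells, together with factors $\varphi_i(C)>0$ for every cell $C$. For every fixed point $q$, its cell $C(q)$ must satisfy
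\begin{enumerate}
\item[(R1)] $\EE[1/\varphi_i(C(q))]\le1$ for every $i$ with $\dist(q,S_i)\le1$, and
\item[(R2)] $\EE\big[\sum_iw_i\varphi_i(C(q))\big]\le\big(\frac1{2\Gamma}+A\beta(q)\big)W$.
\end{enumerate}
\end{definition}

\paragraph{The data structure}
Suppose that we can construct such routers. Put $\alpha=1/(4A\Gamma)$ and $t=\lceil5s^2/\alpha^2\rceil$, and let $H$ be the least integer with $\Gamma^H\ge100n$. The root has index set $[n]$, and every index has weight $10$.

At a node $v$ we sample $t$ indices from $I_v$, independently and with probabilities proportional to their weights. The union of the sampled figures is $Z_v$. We also draw a router for $v$, independently of the sample. For every cell $C$, the child of $v$ for $C$ receives the weights $w_i\varphi_i(C)$ and keeps the indices whose new weight is at least $1$. We create only non-empty nodes, and only at depths $0,\dots,H-1$.

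\paragraph{The query algorithm}
Start at the root. If every point of $Y$ is within distance $R$ of $Z_v$, return the current node $v$. Otherwise choose, by a fixed rule, a point $q\in Y$ with $\dist(q,Z_v)>R$, and move to the child for $C(q)$. Fail if this child does not exist.

The points of a segment that lie within distance $R$ of another segment form a closed interval, which can be computed in $O(d)$ time. Hence the test and the choice of $q$ take $(st)^{O(1)}d$ time.

\begin{lemma}\label{lem:tree}
The tree has properties (i) and (ii) of Theorem~\ref{thm:L}.
\end{lemma}
\begin{proof}
Property (i) is the stopping rule. For (ii), imagine that the non-empty nodes of depth $H$ were also created. Let $W_j$ be the total weight of the node that the query reaches at depth $j$, and let $W_j=0$ if it reaches none.

We first show that $\EE[W_{j+1}]\le\EE[W_j]/\Gamma$. Condition on the node $v$ reached at depth $j$ and on its weights. Consider one segment of $Y$. Its points within distance $R$ of $S_i$ form at most $s$ closed intervals. Give each endpoint of these intervals weight $w_i$, and apply Lemma~\ref{lem:quant} with $\theta=\alpha W_j$. This divides the segment into at most $4s/\alpha+1\le5s/\alpha$ pieces, so $Y$ is covered by at most $5s^2/\alpha$ pieces. They do not depend on the sample at $v$.

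For a piece $K$, let $\beta_K$ be the fraction of the weight on figures that are within distance $R$ of \emph{every} point of $K$. A figure that is within distance $R$ of some but not all points of $K$ has an interval endpoint in $K$, and $K$ is then a gap. Therefore $\beta(q)\le\alpha+\beta_K$ for all $q\in K$. The algorithm can choose $q$ in $K$ only if the sample misses all figures counted by $\beta_K$. If we read $\beta(q)$ as $0$ when the query stops at $v$, we get
\[
\EE[\beta(q)]\le\alpha+\sum_K\beta_K(1-\beta_K)^t\le\alpha+\frac{5s^2}{\alpha t}\le2\alpha .
\]
The router is independent of $q$. By (R2), the conditional expectation of $W_{j+1}$ is at most $(\frac1{2\Gamma}+2A\alpha)W_j=W_j/\Gamma$.

It follows that $\EE[W_H]\le10n\Gamma^{-H}\le1/10$. A non-empty node has weight at least $1$, so the query reaches depth $H$ with probability at most $1/10$.

Now follow the weight of the index $i$ along the path of the query. Freeze it when the query stops or when it first drops below $1$. Every chosen point $q$ satisfies $\dist(q,S_i)\le1$. By (R1), the reciprocal of this weight is a supermartingale, and its initial value is $1/10$. By (F5), the index $i$ is discarded with probability at most $1/10$. If neither of the two bad events occurs, the query stops at a depth less than $H$, at a node that contains $i$.
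\end{proof}

\subsection{A router for points}

Let $b=\lceil\log_{10}s\rceil$, so that $s\le10^b\le10s$. Let $G$ be a $b\times d$ matrix with independent $N(0,1/b)$ entries. The cells are indexed by the grid $b^{-1/2}\ZZ^b$. A point $q$ belongs to the cell of the grid point $y$ nearest to $Gq$, so $\|Gq-y\|\le1/2$. Define
\[
\varphi(x,y)=\exp\Big(\frac b2-\frac b8\|Gx-y\|^2\Big),\qquad \varphi_i(y)=\max_{x\in S_i}\varphi(x,y).
\]

\begin{lemma}\label{lem:point}
This is an $(R,\Gamma,A)$-router for sets of at most $s$ points, with $R=100^{1+1/\eps}$, $\Gamma=100^{b/\eps}$ and $A=e^{b/2}$. Moreover, $\sum_y\varphi(x,y)\le10^b$ for every $x$, and hence $\sum_y\varphi_i(y)\le\Gamma^\eps$ for every $i$.
\end{lemma}
\begin{proof}
Fix $q$ and $x$, and let $y$ be the cell of $q$. We have $b\|G(x-q)\|^2=\|x-q\|^2\chi$, where $\chi$ is chi-squared with $b$ degrees of freedom. Also,
\[
\tfrac12\|G(x-q)\|^2-\tfrac14\ \le\ \|Gx-y\|^2\ \le\ 2\|G(x-q)\|^2+\tfrac12 .
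\]
If $\|x-q\|\le1$, the upper bound and (F4) give
\[
\EE[1/\varphi(x,y)]\le e^{-7b/16}\,\EE[e^{\chi/4}]=e^{-7b/16}\,2^{b/2}\le1 .
\]
This proves (R1). If $\|x-q\|>R$, the lower bound gives $\EE[\varphi(x,y)]\le e^{17b/32}(1+R^2/8)^{-b/2}$. A set with $\dist(q,S_i)>R$ therefore satisfies
\[
\EE[\varphi_i(y)]\le\big(10\,e^{17/32}\sqrt8/R\big)^b\le\big(\tfrac12\cdot100^{-1/\eps}\big)^b\le\frac1{2\Gamma}.
\]
Every other set has $\varphi_i(y)\le e^{b/2}$. This proves (R2).

Finally, $\sum_{a\in\ZZ}e^{-(a-z)^2/8}\le1+\sqrt{8\pi}$ for every real $z$. The sum over the grid factors into $b$ such sums, so $\sum_y\varphi(x,y)\le(\sqrt e\,(1+\sqrt{8\pi}))^b\le10^b$. Summing over $x\in S_i$ gives at most $100^b=\Gamma^\eps$.
\end{proof}

\subsection{A router for segments}

A long segment meets arbitrarily many grid cells, so we replace the grid by cuttings. An \emph{item} is a pair $(i,e)$, where $e$ is one of the segments of $S_i$. Initially it has weight $w_i$. The router is a decision tree of depth $b=\lceil\log_2(2s)\rceil$, and its leaves are the cells.

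At each internal node we draw a fresh $2\times d$ matrix $G$ with independent $N(0,1)$ entries. For each item let $U(e)=Ge+(-4,4)^2$. This is an open convex polygon bounded by at most six lines, and we give each of these lines the current weight of the item. By Theorem~\ref{thm:cut} with $a=600$, we subdivide the plane into $O(1)$ closed triangles. For each triangle, the items with a line meeting its interior carry at most $1/100$ of the current weight.

There is one child per triangle, and a point $q$ moves to a triangle that contains $Gq$, with ties broken by a fixed rule. In a child, the weight of an item is multiplied by $2$ if $U(e)$ meets the triangle, and by $1/100$ otherwise. At a leaf $C$, the factor $\varphi_i(C)$ is the largest weight of an item $(i,e)$, divided by $w_i$.

\begin{lemma}\label{lem:seg}
For a sufficiently large absolute constant $R$, this is an $(R,\Gamma,A)$-router for $s$-figures, with $\Gamma=10^b$ and $A=s2^{b+1}$. It has $\Gamma^{O(1)}$ cells.
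\end{lemma}
\begin{proof}
The tree has constant degree, which gives the number of cells. Fix $q$.

Suppose $\dist(q,e)\le1$. Then $Gq\notin U(e)$ has probability at most $4e^{-8}<1/200$. Hence, in each step, the reciprocal of the factor applied to the item has conditional expectation at most $\frac12+\frac{100}{200}=1$. This proves (R1).

Suppose next that $\dist(q,e)>R$. We claim that $Gq$ lies in the closure of $U(e)$ with probability at most $1/100$. This event implies $\dist(Gq,Ge)\le6$. Put the origin at $q$, and write the points of $e$ as $p+\lambda v$, where $v$ is a unit vector and $p\perp v$. The vectors $Gp$ and $Gv$ are independent.
\begin{itemize}
\item If $\|p\|\ge\sqrt R$, the distance from the origin to the line $Gp+\RR Gv$ is $\|p\|$ times the absolute value of a standard normal variable. It is at most $6$ with probability at most $6/\sqrt R$.
\item If $\|p\|<\sqrt R$, then $|\lambda|\ge R/2$ for all points of $e$. The distance from the origin to $Ge$ is then at least $\frac R2\|Gv\|-\|Gp\|$. This exceeds $6$ unless $\|Gp\|\ge R^{3/4}$ or $\|Gv\|\le2(R^{3/4}+6)/R$. Both probabilities tend to $0$ as $R$ grows.
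\end{itemize}
The claim follows for large $R$.

Let $\Omega_j$ be the total weight of the items after $j$ steps on the path of $q$. Let $N_j$ be the part of it on items with $\dist(q,e)\le R$, so that $N_j\le2^js\beta(q)W$. Suppose that $U(e)$ meets the triangle of $q$ and that none of its lines meets the interior of the triangle. Since $U(e)$ is open, it then contains that interior, and so its closure contains $Gq$. Thus an item gets the factor $2$ only if one of its lines meets the interior, or $Gq$ is in the closure of $U(e)$. Conditioned on the first $j$ steps,
\[
\EE[\Omega_{j+1}]\le\frac{\Omega_j}{100}+2\Big(\frac{\Omega_j}{100}+\frac{\Omega_j}{100}+N_j\Big)=\frac{\Omega_j}{20}+2N_j .
\]
Since $\Omega_0\le sW$ and $s\le2^{b-1}$, we obtain
\[
\EE[\Omega_b]\le20^{-b}sW+2^{b+1}s\beta(q)W\le\Big(\frac1{2\Gamma}+A\beta(q)\Big)W .
\]
The sum in (R2) is at most $\Omega_b$.
\end{proof}

\subsection{Analysis}

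\thmL*
\begin{proof}
Properties (i) and (ii) are Lemma~\ref{lem:tree}. Note that $H=O(\log n)$ and $\Gamma^{H-1}<100n$.

For (a) we use Lemma~\ref{lem:point}. Then $t=s^{O(1/\eps)}$. The total weight at depth $j$ is at most $10n\Gamma^{\eps j}$. Every stored index has weight at least $1$, and $\Gamma^\eps\ge100$, so $\sum_v|I_v|=O(n^{1+\eps})$. To construct the children of a node, we list for each $i$ and $x\in S_i$ the grid points $y$ with $w_i\varphi(x,y)\ge1$. There are at most $10^bw_i$ of them. They are the grid points in a ball, and they can be listed coordinate by coordinate in time polynomial in $b$ per point. We keep the children in a balanced search tree. The stated bounds follow.

For (b) we use Lemma~\ref{lem:seg}. Then $\Gamma$, $A$ and $t$ are $s^{O(1)}$. The tree has $\Gamma^{O(H)}=(ns)^{O(1)}$ nodes. Each is built in $(ns)^{O(1)}d$ time, and a query spends $s^{O(1)}d$ time in each of at most $H$ nodes.
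\end{proof}

\section{A constant-factor approximation for the Fr\'echet distance}\label{sec:frechet}

In this section we prove Theorem~\ref{thm:F}. If the vertices of the query are close to a few landmarks, then rounding them to the landmarks gives a key for a table. To apply Theorem~\ref{thm:L}(a), we need a small finite set of points on each input curve that lies near the vertices of any near query. No such set exists in general, because a query vertex can lie anywhere along a long edge. We show that the query can either remove such a vertex or use it to discard most of the input.

\subsection{Simplifying the input}

We start with a standard simplification step, compare~\cite{AHMW05}.

\begin{lemma}\label{lem:simp}
After $O(nm^3d)$ preprocessing time, a $c$-ANN data structure for input curves of complexity at most $2k$ yields a $(3c+2)$-ANN data structure for input curves of complexity $m$.
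\end{lemma}
\begin{proof}
Call a pair of vertices of an input curve $\pi$ a shortcut if the subcurve between them is within Fr\'echet distance $2$ of its chord. Compute a path $\hat\pi$ of shortcuts from the first to the last vertex with as few vertices as possible. Then $\dF(\pi,\hat\pi)\le2$.

Suppose that $\dF(\pi,\tau)\le1$ for a curve $\tau$ of complexity $k$. Use a matching to assign the vertices of $\pi$ monotonically to the edges of $\tau$. By (F2), the first and the last vertex assigned to an edge coincide or form a shortcut. Consecutive vertices of $\pi$ also form a shortcut. Hence $\hat\pi$ has at most $2k$ vertices, and $\dF(\hat\pi,\tau)\le3$. We discard the curves for which $\hat\pi$ has more vertices, and store the remaining curves $\hat\pi$ with radius $3$.
\end{proof}

From now on, all input curves have complexity at most $\ell=2k$, and the radius is again $1$.

\subsection{The data structure}

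\paragraph{The data structure}
Put $\Lambda=40\ell$ and $g=\lceil\ell^{1/\eps}\rceil$. Draw a standard Gaussian vector $u\in\RR^d$, and call $h(x)=u\cdot x$ the \emph{height} of $x$. Discard every input curve that has an edge $pp'$ with $|h(p)-h(p')|<\|p-p'\|/\Lambda$.

We build a \emph{slab tree}, whose root holds the remaining curves. Consider a node $x$ that holds $n_x\ge1$ curves. Apply Lemma~\ref{lem:quant} to the heights of their vertices, with unit weights and $\theta=n_x/g$. This gives at most $\ell g$ cuts. For each gap $J$, the child for $J$ holds the curves that have a vertex with height in $J$. Empty children are omitted. The \emph{core} of a gap consists of its points at distance more than $2\Lambda$ from all cuts.

For each curve $\pi$ held by $x$ we define a finite set $S_x(\pi)$. For every edge of $\pi$ and every cut, consider the part of the edge whose height is within $3\Lambda$ of the cut. It has length at most $6\Lambda^2$, because $\pi$ was not discarded. Place points on it at spacing at most $1$, including its endpoints. Let $S_x(\pi)$ consist of all these points and the first vertex of $\pi$. Then $|S_x(\pi)|=O(\ell^2g\Lambda^2)=k^{O(1/\eps)}$.

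We store the sets $S_x(\pi)$ in a landmark tree $\mathcal L_x$ according to Theorem~\ref{thm:L}(a), with all distances scaled by $2$. Thus the distances $1$ and $R$ of that theorem become $2$ and $2R$. Each node $v$ of $\mathcal L_x$ receives a table with one entry for every sequence $z$ of at most $\ell$ points of $Z_v$. The entry is a curve of $I_v$ within Fr\'echet distance $2R+3$ of $\langle z\rangle$, or ``no'' if there is none.

\paragraph{The query algorithm}
Let $\tau$ be the query, and let $x$ be the current node of the slab tree. If the first or the last vertex of $\tau$ has its height in the core of a gap, we move to the child for that gap.

Otherwise, consider each vertex of $\tau$ whose height is in a core. Its \emph{visit} is the closure of the maximal subcurve around it whose height stays in that core. If some visit has Fr\'echet distance more than $2$ from its chord, we move to the child for its gap.

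If neither case occurs, we stop at $x$. We replace each visit by its chord and call the resulting curve $\tau'$. We query $\mathcal L_x$ with the vertices of $\tau'$, round each of them to its nearest landmark in the returned node, and look up the resulting sequence. We answer ``no'' if a required child is missing or if $\mathcal L_x$ fails.

\subsection{Pseudocode}

\noindent\textbf{\texttt{query}(curve $\tau$)}
\begin{algorithmic}[1]
\State $x\gets$ root of the slab tree
\While{some gap $J$ of $x$ has in its core the height of an endpoint of $\tau$, or has a visit at distance more than $2$ from its chord}
\State $x\gets$ child of $x$ for $J$; \textbf{return} ``no'' if it does not exist
\EndWhile
\State $\tau'\gets\tau$ with each visit replaced by its chord
\State $v\gets$ query $\mathcal L_x$ with the vertices of $\tau'$; \textbf{return} ``no'' if this fails
\State $z\gets$ the vertices of $\tau'$, each rounded to its nearest point of $Z_v$
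\State \textbf{return} the entry for $z$ in the table of $v$
\end{algorithmic}

\subsection{Analysis}

\begin{lemma}\label{lem:sound}
If the query stops at $x$, then $\tau'$ has at most $\ell$ vertices and $\dF(\tau,\tau')\le2$. Each vertex of $\tau'$ lies on $\tau$ and has height within $2\Lambda$ of a cut of $x$. Any returned curve is within distance $4R+5$ of $\tau$.
\end{lemma}
\begin{proof}
There are at most $k$ visits, and their interiors are disjoint. Each vertex of $\tau$ is either kept or lies in a visit, and a visit contributes two vertices to $\tau'$. The heights of the kept vertices are outside all cores. The heights of the endpoints of $\tau$ are outside all cores too, so each visit begins and ends on the boundary of its core. The bound $\dF(\tau,\tau')\le2$ follows from the test on the visits and (F1).

By Theorem~\ref{thm:L}(i) and (F1), we have $\dF(\tau',\langle z\rangle)\le2R$. A returned curve is within distance $2R+3$ of $\langle z\rangle$, and hence within distance $4R+5$ of $\tau$.
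\end{proof}

Now fix a query $\tau$, an input curve $\pi$ with $\dF(\pi,\tau)\le1$, and a matching as in (F3). Call $u$ \emph{good} if $\pi$ is not discarded and the heights of any two matched points differ by at most $\Lambda$.

\begin{lemma}\label{lem:good}
The vector $u$ is good with probability at least $19/20$.
\end{lemma}
\begin{proof}
A standard normal variable has absolute value less than $1/\Lambda$ with probability at most $1/\Lambda$. So $\pi$ is discarded with probability at most $\ell/\Lambda=1/40$.

At a breakpoint of the matching, the difference of the heights is a centered normal variable of variance at most $1$. Its absolute value exceeds $\Lambda$ with probability at most $1/\Lambda^2$. There are at most $2\ell$ breakpoints, and $2\ell/\Lambda^2\le1/40$. Between breakpoints the difference is linear.
\end{proof}

\begin{lemma}\label{lem:slab}
If $u$ is good, the query stops at a node $x$ that holds $\pi$, and every vertex of $\tau'$ is within distance $2$ of $S_x(\pi)$.
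\end{lemma}
\begin{proof}
The root holds $\pi$. Suppose that the current node holds $\pi$ and that the query moves to the child for the gap $J$. We show that $\pi$ has a vertex with height in $J$.

If an endpoint of $\tau$ has its height in the core of $J$, then the corresponding endpoint of $\pi$ has its height in $J$. Otherwise, some visit to the core of $J$ is at distance more than $2$ from its chord. The subcurve of $\pi$ matched to this visit has all its heights within $\Lambda$ of the closure of the core, and therefore in $J$. If this subcurve contained no vertex of $\pi$, it would be a segment. The visit would then be within distance $2$ of its chord by (F2), a contradiction. Hence the child exists and holds $\pi$.

The tree is finite, so the query stops at a node $x$ that holds $\pi$. By Lemma~\ref{lem:sound}, a vertex of $\tau'$ lies on $\tau$, at a height within $2\Lambda$ of a cut. It is matched to a point of $\pi$ at distance at most $1$, whose height is within $3\Lambda$ of that cut. This point is within distance $1$ of $S_x(\pi)$.
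\end{proof}

\thmF*
\begin{proof}
Suppose that $u$ is good. The landmark trees use their own randomness, so Lemma~\ref{lem:slab} and Theorem~\ref{thm:L}(ii) show that, with probability at least $4/5$, the tree $\mathcal L_x$ returns a node $v$ that contains $\pi$. In that case
\[
\dF(\pi,\langle z\rangle)\le\dF(\pi,\tau)+\dF(\tau,\tau')+\dF(\tau',\langle z\rangle)\le1+2+2R ,
\]
and the entry for $z$ is a curve. The success probability is at least $\frac{19}{20}\cdot\frac45>\frac34$. By Lemmas~\ref{lem:simp} and~\ref{lem:sound}, the approximation factor is $12R+17=2^{O(1/\eps)}$.

A child in the slab tree holds at most a $1/g$ fraction of the curves of its parent, and each curve enters at most $\ell$ children. So the depth is at most $\log_gn$, and the nodes at depth $j$ hold at most $n\ell^j$ curves in total. As $\ell\le g^\eps$, we get $\sum_xn_x=O(n^{1+\eps})$. The index sets of all landmark trees therefore have total size $O(\sum_xn_x^{1+\eps})=O(n^{1+2\eps})$.

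Theorem~\ref{thm:L}(a) is applied with $s=k^{O(1/\eps)}$, so $|Z_v|=k^{O(1/\eps^2)}$ and each table has $k^{O(k/\eps^2)}$ entries. We fill an entry by testing the curves of $I_v$ with (F3). A query spends $k^{O(1/\eps)}d$ time in each of $O(\log n)$ nodes of the slab tree, and then performs one landmark query and one lookup. Replacing $\eps$ by $\eps/3$ gives the stated bounds.

For the discrete Fr\'echet distance no slab tree is needed. Simplify an input sequence by keeping its first point, and then repeatedly keeping the next point that is at distance more than $2$ from the last one kept. The result is within discrete Fr\'echet distance $2$ of the input. If the input is within distance $1$ of a sequence of $k$ points, it splits into at most $k$ contiguous blocks of diameter at most $2$. At most one point is kept from each block, so we may discard simplifications with more than $k$ points.

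Every point of a near query is within distance $3$ of a point of the simplification. Store the point sets of the simplifications in a landmark tree with distances scaled by $3$. At each node, tabulate for every sequence of at most $k$ landmarks a simplification within discrete Fr\'echet distance $3R+3$ of it, if the node contains one. The same query procedure gives approximation factor $6R+5$.
\end{proof}

\section{An $O(\log\log s)$-approximation for the Hausdorff distance}\label{sec:haus}

Two figures that are covered by the same landmarks are close if each landmark has about the same distance to both. For point sets, this reduces the problem directly to $\ell_\infty$.

\thmP*
\begin{proof}
Build the tree of Theorem~\ref{thm:L}(a). At a node $v$, keep those $i\in I_v$ for which every point of $S_i$ is within distance $R+1$ of $Z_v$. Store their vectors $(\dist(z,S_i))_{z\in Z_v}$ in the structure of Theorem~\ref{thm:indyk} with $\rho=\eps$. Its approximation factor is $c=O(\log\log s)$. A query $Y$ finds its node $v$ and searches there with the vector $(\dist(z,Y))_{z\in Z_v}$.

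If $\dH(S_i,Y)\le1$ and $i\in I_v$, then $i$ was kept and the two vectors are within distance $1$. So some index is returned. Conversely, let $j$ be a returned index. A point $q\in Y$ has a landmark $z$ within distance $R$. Then $\dist(z,S_j)\le R+c$, and so $\dist(q,S_j)\le2R+c$. In the same way, every point of $S_j$ is within distance $2R+2+c$ of $Y$.

The $\ell_\infty$ structures have total size $s^{O(1/\eps)}n^{1+2\eps}\polylog n$. Replacing $\eps$ by $\eps/3$ completes the proof.
\end{proof}

For general figures the landmarks are segments, so there are infinitely many coordinates. We reduce their number with a second slab tree.

\paragraph{The data structure}
Build the tree of Theorem~\ref{thm:L}(b), and let $M=s^{O(1)}$ bound the number of segments of each $Z_v$. Let $T$ be an integer, to be fixed below. For a figure $S$ and a point $z\in Z_v$, put
\[
F_S(z)=\min\{T,\lceil\dist(z,S)\rceil\}.
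\]
Along one landmark segment, $F_S$ is a step function with at most $2sT$ breakpoints. Indeed, it can change only at an endpoint of one of the intervals $\{z:\dist(z,e)\le j\}$, where $e$ is a segment of $S$ and $0\le j<T$. Let $B=2sTM$.

For each node $v$ we build a slab tree. Its root holds the figures of $I_v$ all of whose points are within distance $R+1$ of $Z_v$. At a node $x$ holding $n_x$ figures, we apply Lemma~\ref{lem:quant} on each landmark segment to the breakpoints of these figures, with unit weights and $\theta=n_x/B$. The child for a gap holds the figures with a breakpoint in that gap. Empty children are omitted.

There are $(sT)^{O(1)}$ pieces in total. Let $f_x(S)$ be the vector that lists the minimum and the maximum of $F_S$ on every piece. We store the vectors of the figures held by $x$ in the structure of Theorem~\ref{thm:indyk} with $\rho=1$. Its approximation factor is $c=O(\log\log(sT))$. Since $R$ is a constant, we can fix $T=O(\log\log s)$ with $T\ge R+c+4$.

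\paragraph{The query algorithm}
Given $Y$, find its node $v$ in the landmark tree and start at the root of the slab tree of $v$. While the maximum and the minimum of $F_Y$ on some gap differ by more than $2$, move to the child for that gap. When there is no such gap, search the structure of the current node $x$ with $f_x(Y)$. Answer ``no'' if any step fails.

\begin{lemma}\label{lem:haus}
A returned figure $S$ satisfies $\dH(S,Y)\le2R+c+4$. If $\dH(S_i,Y)\le1$ and the landmark tree returns a node $v$ with $i\in I_v$, then a figure is returned.
\end{lemma}
\begin{proof}
When the query stops, $F_Y$ varies by at most $2$ on every piece. The minimum and the maximum of $F_S$ on a piece are within $c$ of those of $F_Y$. Hence $|F_S(z)-F_Y(z)|\le c+2$ for all $z\in Z_v$.

A point $q\in Y$ is within distance $R$ of some $z\in Z_v$. Then $F_Y(z)\le R$, so $F_S(z)\le R+c+2<T$, and $\dist(q,S)\le2R+c+2$. A point $p\in S$ is within distance $R+1$ of some $z\in Z_v$. Then $F_Y(z)\le R+c+3<T$, and $\dist(p,Y)\le2R+c+4$. This proves the first claim.

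For the second claim, every point of $S_i$ is within distance $R+1$ of $Z_v$, so the root of the slab tree holds $S_i$. We have $|F_{S_i}-F_Y|\le1$ everywhere. If $F_Y$ varies by more than $2$ on a gap, then $F_{S_i}$ is not constant there, and the child for this gap holds $S_i$. Thus the final node $x$ holds $S_i$, and $\|f_x(S_i)-f_x(Y)\|_\infty\le1$.
\end{proof}

\thmH*
\begin{proof}
Correctness follows from Theorem~\ref{thm:L} and Lemma~\ref{lem:haus}. In a slab tree, a child holds at most a $1/B$ fraction of the figures of its parent, and a figure enters at most $B$ children. The tree therefore has depth at most $\log_Bn$ and holds $O(n^2)$ figures in total. There are $(ns)^{O(1)}$ slab trees, so the space and the preprocessing time are $(ns)^{O(1)}d$.

A query computes the step function $F_Y$ in $s^{O(1)}d$ time. It spends $s^{O(1)}$ time in each of $O(\log n)$ nodes of a slab tree, and it performs one $\ell_\infty$ query in dimension $s^{O(1)}$.
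\end{proof}

\section{Relation to known lower bounds}\label{sec:limits}

Map $x\in[0,\Delta]^s$ to the set $\{x_j+3\Delta j: j\in[s]\}\subset\RR$. The Hausdorff distance between the images of $x$ and $y$ is $\|x-y\|_\infty$, because points with different indices are at distance at least $2\Delta$. An approximation factor $o(\log\log s)$ in Theorem~\ref{thm:H} or~\ref{thm:P}, even for $d=1$, would therefore improve on Theorem~\ref{thm:indyk}. Andoni, Croitoru and P\u{a}tra\c{s}cu~\cite{ACP08} showed that Indyk's approximation factor is asymptotically optimal for deterministic decision trees of polynomial size and strongly sublinear query cost. Their result does not cover arbitrary randomized data structures.

The space $\ell_\infty^k$ also embeds into the Fr\'echet distance on time series of complexity $O(k)$, see~\cite{DS17}. Making Theorem~\ref{thm:F} polynomial in $k$ while keeping a constant approximation factor would thus meet the same barrier.

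Finally, Bringmann et al.~\cite{BDNP22} proved the following under the Orthogonal Vectors Hypothesis. For all $\gamma,\gamma'>0$ there is a constant $a$ such that no $(3-\gamma)$-ANN data structure for planar curves has polynomial preprocessing time and query time $O(n^{1-\gamma'})$ when $1\ll k\ll\log n$ and $m=kn^{a/k}$. For $k=\lceil\log\log n\rceil$, Theorem~\ref{thm:F} has polynomial preprocessing time and polylogarithmic query time. Under this hypothesis, its approximation factor cannot be reduced below $3$.

\section{Conclusions}

We have shown that constant-factor near neighbor search under the continuous Fr\'echet distance is possible in every dimension with space near-linear in $n$ and query time polylogarithmic in $n$. The only exponential dependence is on the complexity of the query. For the Hausdorff distance between curves we obtained factor $O(\log\log s)$ with polynomial space. In both cases the bounds are linear in the dimension and independent of the arclength.

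We made no attempt to optimize constants, and the approximation factor of Theorem~\ref{thm:F} is large. Three questions remain.
\begin{enumerate}
\item Can the factor $k^{O(k)}$ in Theorem~\ref{thm:F} be replaced by $2^{O(k)}$, as for time series, while the dependence on $d$ stays polynomial?
\item Can its approximation factor be reduced to $3+\eps$, if the exponent of $n$ may depend on $\eps$ but not on $k$ or $d$?
\item Can Theorem~\ref{thm:H} be achieved with space near-linear in $n$ for polygonal curves?
\end{enumerate}

\appendix
\section{Computational model}\label{app:model}

We work in the real RAM with constant-time floor, square root, exponential and logarithm, and with access to independent uniform and Gaussian random numbers. The floor function is used only to round a projected point to a grid and a distance to an integer. Square roots are used to compute lengths and the intervals in which a segment is close to another segment. Exponentials and logarithms are used only for the parameters and the weights of the landmark tree. Space is measured in real numbers and pointers. All space and time bounds hold in the worst case, and only the success of a query is probabilistic.

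\end{document}
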